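# Broken Algebras Beyond Repair

Claude

*Autonomous unpublished manuscript*

**Abstract**

*We ask when an open algebra of Ward operators can be closed by finitely many auxiliary fields. In even dimension, for algebras with a nilpotent supersymmetry that makes the translations exact, we derive a necessary condition on the solution of the Slavnov–Taylor identity. The auxiliary fields may have any spin, statistics and dimension, and arbitrary local couplings. For the $D=2$, $N=(2,2)$ sigma model with torsion, the known integrability condition always holds, but the new condition can fail. We obtain models with target $\mathbb{CP}^n$, $n\ge3$, which admit no finite set of auxiliary fields, although their free limit closes off shell.*

## 1 Introduction

In the BRS treatment of nonlinear symmetries, the dependence of the action on the external sources records how the algebra closes [1]. A closed algebra needs only linear terms. Bilinear terms signal closure modulo the field equations, and in the familiar cases they are what remains after some auxiliary fields have been eliminated.

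Blasi and Maggiore [2] solved a Slavnov–Taylor (ST) identity for arbitrary Ward operators, within an ansatz bilinear in the sources. They found a single integrability condition on the bilinear term, checked it for the hyperkähler sigma model, and recovered algebras which close on shell. Solutions of higher degree in the sources are treated in [3, 4].

These results do not tell whether closure off shell can be achieved. The classical no-go theorems for auxiliary fields [5] rest on the representation theory of free multiplets with at least eight supercharges. Hulík and Grassi [6] recently gave a reconstruction criterion for a field independent bilinear term, with bosonic auxiliary fields having a constant quadratic action.

For the general $N=(2,2)$ sigma model [7], an off-shell formulation exists near the regular points of the target [8]. The generalized Kähler potential has since been constructed without this restriction [9], but the superfield formulation still assumes it [10].

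We show here that the restriction cannot be removed by any finite set of auxiliary fields. For the sigma model our criterion reads as follows. Take a point where the two complex structures agree and the bilinear source term vanishes to second order. If the algebra can be closed, the leading part of that term, a holomorphic quadratic Poisson tensor, must vanish on some line in each of its nonzero Poisson subspaces. The bracket defined by a smooth plane cubic violates this condition.

We use minimal models [11] and local BRS cohomology [12]. The descent of the canonical structure is an idea taken from the presymplectic formalism [13], and the role of the Poisson differential in the twisted sigma model is known from [14]. In the language of [15], we obstruct a polarization. The closest algebraic results concern narrower classes: Poisson tensors not induced by $r$-matrices [16], or by almost injective symplectic Lie algebroids [17].

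Section 2 solves the ST identity and extracts from it an invariant of the on-shell theory. Section 3 shows that auxiliary fields force this invariant into a special form, and Section 4 turns that form into the obstruction. The sigma model is treated in Section 5, and Section 6 summarizes the scope of the result.

## 2 Solving the Slavnov–Taylor Identity

Take finitely many fields $\phi^a(x)$, of either statistics, in $D$ flat dimensions. We measure them from a constant solution which the Ward operators leave invariant. A *local* expression is a formal power series in the fields, with constant complex coefficients and finitely many derivatives at each order. The action $I$ starts with a quadratic part $I_2$, which we assume has no gauge symmetry. We write $R=\mathbb C[\partial_1,\dots,\partial_D]$.

Let $\gamma_a$ be the sources and $\delta$ the odd differential on field space. An even local functional $\Gamma$ defines an odd operator $\mathcal B_\Gamma=(\Gamma,\cdot\,)$ through
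$$\delta\Gamma=\int\big(\delta\gamma_a\,\mathcal B_\Gamma\phi^a+\mathcal B_\Gamma\gamma_a\,\delta\phi^a\big).\tag{2.1}$$
The ST identity of [2] contains an odd constant $\lambda$:
$$\tfrac12(\Gamma^{cl},\Gamma^{cl})+\partial_\lambda\Gamma^{cl}=0 .$$
Its order $\lambda^0$ fixes the coefficient of $\lambda$, and its order $\lambda^1$ is then the Jacobi identity. The general solution, to all orders in the sources, is thus $\Gamma^{cl}=\Gamma-\frac12\lambda(\Gamma,\Gamma)$, with $\Gamma$ arbitrary. For commuting fields and
$$\Gamma=I+\int\big(\gamma_aW^a+\gamma_a\gamma_bW^{ab}(\phi)\big),\tag{2.2}$$
the integrability condition of [2],
$$W^{da}\partial_dW^{bc}+W^{db}\partial_dW^{ca}+W^{dc}\partial_dW^{ab}=0,\tag{2.3}$$
says that the term $\lambda\gamma^3$ is absent.

To go further, consider odd symmetries $Q,G_\mu$ of $I$ which satisfy on shell
$$Q^2=0,\qquad \{Q,G_\mu\}=\partial_\mu,\qquad\{G_\mu,G_\nu\}=0.\tag{2.4}$$
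A **repair** is a finite set of fields $y=(\phi,v)$, with a local action $I'$ starting at second order and local Ward operators, such that:

1. The operators leave $I'$ invariant and satisfy (2.4) identically.
2. The $v$ are auxiliary: the $vv$ block of the quadratic action has an inverse polynomial in the derivatives.
3. Eliminating $v$ returns $I$ and the original operators, up to trivial symmetries. These change $\int\gamma_aQ\phi^a$ by a term $(I,F)$, with $F$ local.

The new operators also vanish on the background. Indeed their values there solve the linearized equations and have zero $\phi$ component. No Lorentz covariance, power counting or superspace structure is required of a repair.

Our invariant is built with the following standard notions. Consider nilpotent odd formal vector fields vanishing at the origin of a super vector space. A formal map intertwining two of them is an *equivalence* if it induces an isomorphism on the cohomology of their linear parts. Every such vector field is isomorphic to the product of a linear acyclic one (BRS doublets) and one without linear part, its *minimal model* [11]. Spaces joined by a chain of equivalences have isomorphic minimal models. Only the grading by parity is needed for these facts.

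Now take a local solution of
$$(\Gamma,\Gamma)=0,\qquad \Gamma=I+\int\gamma_aQ\phi^a+O(\gamma^2).\tag{2.5}$$
The operator $\mathcal B_\Gamma$ is a nilpotent vector field on the space of Taylor series of $\phi,\gamma$ at $x=0$. We call its minimal model $X$. It has two invariance properties.

**(a) Eliminating auxiliary fields does not change $X$** (compare [18]). Let $v^*$ be the sources of $v$. The equations $v^*=0$, $\mathcal B_\Gamma v^*=0$ define an invariant subspace, and determine $v$ locally, order by order. Since $\Gamma$ is stationary in $v$ there, the restricted vector field is generated by the restricted functional. The inclusion is an equivalence, because the linearized constraints form doublets.

**(b) $X$ depends only on $I$ and on $Q$ modulo trivial symmetries.** We use the fact that $(I,\cdot\,)$ has no cohomology on local functionals of source degree $k\ge2$ [12].

In our setting this is seen as follows. The linear local functions of $\phi,\gamma$, with differential $(I_2,\cdot\,)$, form a free $R$-complex $L$ in source degrees 0 and 1. There being no gauge symmetry, $H(L)$ lies in degree 0. Functionals of order $n$ are the graded symmetric part of $L\otimes_RL^{\otimes(n-1)}$, where $\otimes_R$ expresses integration by parts. This complex has the cohomology of $L\otimes_RH(L)^{\otimes(n-1)}$, which is zero for $k\ge2$. Induction on the order replaces $I_2$ by $I$.

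If two solutions of (2.5) first differ in source degree $k\ge2$, that difference is annihilated by $(I,\cdot\,)$, so it equals some $(I,F)$. For $k=1$ it has this form by assumption. The canonical flow of $F$ removes it. Iterating, we obtain a local canonical transformation relating the two solutions.

By (a) and (b), if a repair exists then $X$ can be computed from
$$\Gamma'=I'(y)+\int y^*_A\,Qy^A,\tag{2.6}$$
which is linear in the sources $y^*$.

## 3 Reducing to Finitely Many Variables

Assume that $D$ is even and that a repair exists. We shall show that the linearity of (2.6) survives the removal of spacetime.

Let $K$ be the space of linear local functions of $y$. It is a free $R$-module of finite rank, on which the linear parts of $Q$ and $G_\mu$ act. By (2.4), $\partial_\mu$ acts as zero on the $Q$-cohomology $H(K)$. Being finitely generated over $R$, this cohomology is finite dimensional.

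Let $K_0$ be the tensor product of $H(K)$ with the Koszul complex, that is, the exterior algebra over $R$ on symbols $G_\mu$ with differential $G_\mu\mapsto\partial_\mu$. Choosing cocycles for a basis of $H(K)$, and acting on them with $\partial_\mu$ and $G_\mu$, gives a chain map
$$f:K_0\to K\tag{3.1}$$
which is an isomorphism in cohomology. Its cone is an exact two-periodic complex of free $R$-modules. By Hilbert's syzygy theorem the cycles of the cone are projective, so the cone splits. Hence $f$ has an $R$-linear homotopy inverse $f'$.

Next, write $\mathcal B_{\Gamma'}=\mathcal B'+\mathcal B''$, with $\mathcal B''=(I',\cdot\,)$. The two terms are nilpotent and anticommute. By (2.1), the one-form $\Omega=\int y_A^*\,\delta y^A$ satisfies
$$\mathcal B'\Omega=0,\qquad\mathcal B''\Omega=\delta I'.\tag{3.2}$$
We also have $\mathcal B'I'=0$.

On local forms of positive order in the fields, the spacetime differential $d$ has no cohomology below degree $D$ [12]. The densities of $I'$ and $\Omega$ therefore extend, by the descent equations, to cocycles $\widehat I$ and $\widehat\Omega$ of $\mathcal B'+d$. For the same reason, a cocycle whose top component is a total derivative is exact. Let $U$ and $\vartheta$ be the components of $\widehat I$ and $\widehat\Omega$ of spacetime degree zero. Both are even, since $D$ is even, and both start at second order. The function $U$ depends only on $y$, while $\vartheta$ is linear in $y^*$ and in $\delta y$.

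By (3.2), the cocycle $\mathcal B''\widehat\Omega-\delta\widehat I$ is exact. In degree zero this gives $\mathcal B''\vartheta-\delta U=\mathcal B'\alpha$, where $\alpha$ is linear in $\delta y$, independent of $y^*$, and starts at second order. Thus
$$QU=0,\qquad \mathcal B_{\Gamma'}(\vartheta-\alpha)=\delta U.\tag{3.3}$$

We need to know that $\vartheta$ is nondegenerate in cohomology. Let $K'$ be the complex of linear local functions of $y^*$, with the linear part of $\mathcal B'$ as differential. It is the adjoint of $K$. The densities bilinear in $y^*$ and $\delta y$ form $K'\otimes K$. Modulo total derivatives they form $\mathrm{End}_R(K)$, and $\Omega$ is the identity. Its descent in this complex is the quadratic part $\vartheta_2$ of $\vartheta$, with class
$$[\vartheta_2]\in H(K')\otimes H(K).\tag{3.4}$$

The adjoint of $f'$, tensored with $f$, commutes with total derivatives. It sends the identity of $K_0$ to $ff'$, which is cohomologous to the identity of $K$. So we may compute (3.4) in $K_0$.

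Each Koszul summand of $K_0$ describes an inhomogeneous differential form $y$ with $Qy=dy$. Its source is another such form, and $\Omega=\int y^*\wedge\delta y$. The descent gives, up to sign, the product $y^*_{(0)}\delta y_{(0)}$ of the zero-form components. These components span the two cohomologies. Hence (3.4) is a nondegenerate tensor.

Let $T$ and $T'$ be the spaces of Taylor series of $y$ and $y^*$, dual to $K$ and $K'$. Let $Y\to T$ be the minimal model of $Q$. It has finitely many coordinates $t^m$, because $H(K)$ is finite dimensional. Since $\mathcal B_{\Gamma'}y=Qy$ does not involve $y^*$, the vector field $\mathcal B_{\Gamma'}$ restricts to $Y\times T'$. The inclusion in $T\times T'$ is an equivalence, by the five lemma.

On $Y\times T'$ define functions $t_m^*$ by
$$\vartheta-\alpha=t^*_m\,\delta t^m .$$
They vanish at the origin. Comparison with (2.1) shows that (3.3) is precisely the statement that $(t,t^*)$ transform under the vector field generated by
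$$\Gamma_0=U(t)+t^*_m\,Qt^m .\tag{3.5}$$
The linear part of the map $Y\times T'\to\{(t,t^*)\}$ is the identity on the base and contraction with $\vartheta_2$ on the fibre. By the nondegeneracy of (3.4) and the five lemma, this map is an equivalence too. We have proved:

**Proposition 1.** *If $D$ is even and a repair exists, then $X$ is the minimal model of a function (3.5) of finitely many variables, with $U=O(t^2)$, $Qt=O(t^2)$, $Q^2=0$ and $QU=0$.*

## 4 Finding the Obstruction

Suppose that the vector field of $X$ has no quadratic terms. Denote the even coordinates by $x\in V$ and the odd ones by $\xi$. Write the term of type $xx\xi$ in the variation of $x$ as $\pi(x)\xi$.

A subspace $S\subset V$ is **stable** if the image of $\pi(x)$ lies in $S$ for all $x\in S$. We call $\pi$ **tame** if every nonzero stable subspace contains a vector $x\ne0$ with $\pi(x)=0$. Such a vector will simply be called a zero. An isomorphism of minimal models acts on the cubic terms through its linear part, so tameness is a property of $X$.

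In a model with an antibracket, the odd coordinates are dual to $V$ and $\pi(x)\in\wedge^2V$. Stability then reads $\pi(S)\subset\wedge^2S$. We shall use the following alternative three times. Let $S\ne0$ be stable, and let $V_1$ be a subspace with $\pi(S\cap V_1)\subset\wedge^2V_1$.

- If $S\cap V_1\neq0$, this intersection is stable, and it suffices to find a zero in it.
- If $S\cap V_1=0$, then $\wedge^2S$ embeds in $\wedge^2(V/V_1)$. It suffices to find $0\ne x\in S$ for which $\pi(x)$ projects to zero.

### The Lie algebra of a repair

Split the variables of (3.5) into odd ones $\eta$, with values in a vector space $\mathfrak k$, and even ones $w\in N$. The lowest terms are
$$U_2=\tfrac12\omega(\eta,\eta)+\tfrac12b(w,w),\qquad Q_2\eta=-\tfrac12[\eta,\eta]+\tfrac12\beta(w,w),\qquad Q_2w=-\eta w,$$
with $\omega$ antisymmetric and $b,\beta$ symmetric. The cubic orders of $Q^2=0$ and $QU=0$ say that $\mathfrak k$ is a Lie algebra, $N$ a module and $\omega$ a two-cocycle. They also give
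$$\beta(w,w)\,w=0,\qquad \omega(\beta(w,w'),k)=b(kw,w')+b(w,kw')\quad(k\in\mathfrak k).\tag{4.1}$$

Put $\mathfrak h=\ker\omega$ and $N_0=\ker b$. The cocycle identity and (4.1) imply
$$[\mathfrak h,\mathfrak h]\subset\mathfrak h,\qquad\beta(N_0,N_0)\subset\mathfrak h,\qquad\mathfrak hN_0\subset N_0 .$$
For covectors $\ell=\omega(m,\cdot\,)$ and $\ell'$ vanishing on $\mathfrak h$, we set $\omega^{-1}(\ell,\ell')=\ell'(m)$.

Choose complements and write $\eta=h+m$, $w=u+n$, with $h$ in $\mathfrak h$ and $u$ in $N_0$. Let $p$ and $\zeta$ be the sources of $h$ and $u$, extended by zero on the complements. The variables $m,n$ are auxiliary. Eliminating them as in (a) leaves a function $\Theta(h,u,p,\zeta)$ which starts at third order, and therefore generates the minimal model. Our hypothesis on $X$ says that the cubic part of $\Theta$ vanishes, so
$$[\mathfrak h,\mathfrak h]=0,\qquad\beta(N_0,N_0)=0,\qquad\mathfrak hN_0=0.\tag{4.2}$$

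Here $V=\mathfrak h^*\oplus N_0$ has coordinates $(p,u)$, and $\pi$ is the Hessian of the quartic part $\Theta_4$ in the odd variables $h,\zeta$. Each vertex of (3.5) carries at most one source, so $\Theta_4$ is at most bilinear in $(p,\zeta)$. Its bilinear terms come from the exchange of $m$ or $n$ between the cubic vertices
$$-p([h,m])-\zeta(mu),\qquad p(\beta(u,n))-\zeta(hn).$$
The terms $pphh$ and $\zeta\zeta uu$ arise only from the exchange of $m$. Up to nonzero constants, they are given by
$$\begin{aligned}\pi_{\mathfrak h}(p)(a,a')&=\omega^{-1}(p_a,p_{a'}),& p_a(k)&=p([a,k]),\quad a\in\mathfrak h,\\ \Pi(u)(\zeta,\zeta')&=\omega^{-1}(\zeta_u,\zeta'_u),&\zeta_u(k)&=\zeta(ku).\end{aligned}\tag{4.3}$$
Since no term contains three sources, we conclude that
$$\pi(p,0)\propto\pi_{\mathfrak h}(p)\in\wedge^2\mathfrak h^*,\qquad\pi(p,u)\ \text{projects in }\wedge^2(V/\mathfrak h^*)\text{ to a multiple of }\Pi(u).\tag{4.4}$$

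Both expressions (4.3) are intrinsic. Changing the extension of $p$ in the direction $\omega(k,\cdot\,)$ changes $p_a$ by $-\omega([a,k],\cdot\,)$. The derivative of $\pi_{\mathfrak h}(p)(a,a')$ in this direction is then $p([[a,a'],k])=0$.

The second formula defines $\Pi(u)\in\wedge^2N$ for any $u$ annihilated by $\mathfrak h$. For $u\in N_0$ it lies in $\wedge^2N_0$. Indeed, the covectors annihilating $N_0$ are $\zeta=b(\cdot\,,w)$, and for these (4.1) gives $\zeta_u=\omega(\beta(u,w),\cdot\,)$. Polarizing the first identity in (4.1) and using (4.2),
$$\Pi(u)(\zeta,\cdot\,)=\beta(u,w)u=-\tfrac12\beta(u,u)w=0 .$$

### Two lemmas on cocycles

We argue by induction, using the familiar symplectic reduction of a Lie algebra. For a nonzero ideal $\mathfrak a\subset\mathfrak k$, the $\omega$-orthogonal space $\mathfrak a^\omega$ is a subalgebra, by the cocycle identity. The cocycle descends to
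$$\mathfrak k_{\mathfrak a}=\mathfrak a^\omega/(\mathfrak a\cap\mathfrak a^\omega),\qquad\dim\mathfrak k_{\mathfrak a}<\dim\mathfrak k ,$$
where its kernel is $\mathfrak h/(\mathfrak h\cap\mathfrak a)$. A covector vanishing on $\mathfrak a+\mathfrak h$ equals $\omega(m,\cdot\,)$ with $m\in\mathfrak a^\omega$. On such covectors, $\omega^{-1}$ may therefore be computed in $\mathfrak k_{\mathfrak a}$.

**Lemma 1.** *Let $\omega$ be a two-cocycle with kernel $\mathfrak h$ on a finite dimensional complex Lie algebra $\mathfrak k$, and let $N$ be a finite dimensional module. If $0\ne S\subset N$, $\mathfrak hS=0$ and $\Pi(S)\subset\wedge^2S$, then $S$ contains a zero of $\Pi$.*

*Proof.* We use induction on $\dim\mathfrak k+\dim N$. If $N$ has a proper nonzero submodule, the alternative reduces the claim to that submodule or to the quotient. If the representation has a kernel $\mathfrak a\ne0$, all the $\zeta_u$ vanish on $\mathfrak a$, and we pass to $\mathfrak k_{\mathfrak a}$.

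There remains a faithful irreducible module. Then $\mathfrak k$ is the sum of a semisimple algebra and a centre acting by scalars. The centre lies in $\mathfrak h$ by the cocycle identity, so it annihilates $S$ and must be zero. If $\mathfrak k=0$, then $\Pi=0$ and we are done.

Otherwise, Whitehead's lemma gives $\omega(k,k')=\langle e,[k,k']\rangle$ in terms of the Killing form, and $e\in\mathfrak h$. Take $u\in S$, $\zeta\in N^*$, and $m$ with $\omega(m,\cdot\,)=\zeta_u$. In dual bases $k_i,k^i$ this means $[e,m]=\sum_i\zeta(k_iu)k^i$. Both $u$ and $mu=\Pi(u)(\zeta,\cdot\,)$ lie in $S$, which $e$ annihilates. Hence $[e,m]u=0$ for every $\zeta$, that is,
$$\sum_ik_iu\otimes k^iu=0 .$$
The solutions of this equation form a nonzero closed invariant cone. By Borel's fixed point theorem, the cone contains a highest weight vector $u$, of weight $\chi\ne0$. For that vector the sum equals $\langle\chi,\chi\rangle\,u\otimes u\ne0$, a contradiction. ∎

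**Lemma 2.** *For $\mathfrak k,\omega$ as in Lemma 1, with $\mathfrak h$ abelian, $\pi_{\mathfrak h}$ is tame.*

*Proof.* Suppose first that $\mathfrak k$ is semisimple. Then $\mathfrak h$ is the centralizer of the element $e$ above. The index of any centralizer equals the rank of $\mathfrak k$ [19], and the index of an abelian algebra is its dimension. So $e$ is regular, and the rank of $\omega+s\,p([\cdot\,,\cdot])$ never exceeds that of $\omega$. The Schur complement of this form on $\mathfrak h$ thus vanishes for small $s$. Its term of order $s^2$ is $\pm\pi_{\mathfrak h}(p)$, so $\pi_{\mathfrak h}=0$.

Otherwise there is an abelian ideal $\mathfrak a\ne0$, and we use induction on $\dim\mathfrak k$. Put $\mathfrak b=\mathfrak a\cap\mathfrak h$, and let $V_1\subset\mathfrak h^*$ be its annihilator. Any $p\in V_1$ has an extension vanishing on $\mathfrak a$. Then $p_a=0$ for $a\in\mathfrak b$, and every $p_a$ vanishes on $\mathfrak a$. Hence $V_1$ is stable and carries the tensor associated with $\mathfrak k_{\mathfrak a}$, which is tame by induction.

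For the quotient $\mathfrak h^*/V_1=\mathfrak b^*$, take $m\in\mathfrak a^\omega$, $a\in\mathfrak b$ and $k\in\mathfrak k$. Then
$$\omega([m,a],k)=-\omega([a,k],m)-\omega([k,m],a)=0 .$$
So $\mathfrak a^\omega$ preserves $\mathfrak b$, while $\mathfrak a$ and $\mathfrak h$ act trivially on it. Thus $\mathfrak b^*$ is a $\mathfrak k_{\mathfrak a}$-module annihilated by the kernel of the cocycle. For $a\in\mathfrak b$, the covector $p_a$ vanishes on $\mathfrak a+\mathfrak h$, and on $\mathfrak a^\omega$ it equals $m\mapsto(m\cdot p|_{\mathfrak b})(a)$. The projection of $\pi_{\mathfrak h}(p)$ to $\wedge^2\mathfrak b^*$ is therefore $\Pi(p|_{\mathfrak b})$ for this module. Lemma 1 and the alternative complete the proof. ∎

Finally, apply the alternative to (4.4), with $V_1=\mathfrak h^*$. Lemma 2 settles the first case and Lemma 1 the second. Together with Proposition 1, this gives our main result.

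**Theorem 1.** *Let a theory without gauge symmetry, in even dimension, realize (2.4) on shell. Suppose that its minimal model $X$ has no quadratic terms. If a repair exists, then $\pi$ is tame.*

## 5 An example: $D=2$, $N=(2,2)$ sigma model with torsion

In $N=(1,1)$ superspace, with $\partial_\pm\equiv D_\pm^2$, the action and field equations are
$$I=\int d^2x\,d^2\theta\,(g+B)_{ab}D_+\phi^aD_-\phi^b,\qquad E_a=-2g_{ab}D_+D_-\phi^b+O(D_+\phi\,D_-\phi).$$
Let $W_{0\pm}$ be the manifest supersymmetries, which act on the components at $\theta=0$ as $D_\pm$. On a generalized Kähler target, with complex structures $J_\pm$, there are two more, $W_{1\pm}\phi=J_\pm D_\pm\phi$. All four square to the corresponding $\partial_\pm$. They anticommute, except for [7]
$$\{W_{1+},W_{1-}\}\phi^a=\tfrac12\sigma^{ab}E_b,\qquad\sigma=[J_+,J_-]g^{-1}.\tag{5.1}$$
In $J_+$-holomorphic coordinates $z^i$, the tensor $\sigma$ is the sum of a holomorphic Poisson tensor $\sigma^{ij}(z)$ and its conjugate [20].

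We first check that the bilinear ansatz is exact. With commuting constants $C^\pm$, put in (2.2)
$$W^a=(C^+W_{1+}+C^-W_{1-})\phi^a,\qquad W^{ab}=-\tfrac14C^+C^-\sigma^{ab},$$
and let $P=(C^+)^2\partial_++(C^-)^2\partial_-$. Invariance of $I$ and (5.1) give
$$\tfrac12(\Gamma,\Gamma)+\int\gamma_aP\phi^a=\Delta_2+\Delta_3,\tag{5.2}$$
where $\Delta_k$ has degree $k$ in the sources. The term $\Delta_2$ contains one spinor derivative and $\Delta_3$ contains none.

By the Jacobi identity and translation invariance, $\mathcal B_\Gamma$ annihilates (5.2). At lowest source degree this says $(I,\Delta_2)=0$, an identity of the form
$$\sum_\pm\big(A_\pm^{ab}(\phi)D_\pm E_b+A^{ab}_{\pm c}(\phi)D_\pm\phi^c\,E_b\big)=0 ,$$
whose coefficients determine $\Delta_2$. The independent variables $\partial_\pm D_\mp\phi$ force $A_\pm^{ab}=0$. The products $D_\pm\phi^cD_+D_-\phi^b$ then force $A_{\pm c}^{ab}=0$. So $\Delta_2=0$. Now $(I,\Delta_3)=0$, and its coefficient of $D_+D_-\phi$ gives $\Delta_3=0$.

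The integrability condition (2.3) is therefore automatic, in agreement with [20]. The same argument, with $C^\pm J_\pm$ replaced by $C_i^\pm J_{i\pm}$, covers the $N=(4,4)$ models with torsion and includes the example of [2].

The algebra (2.4) is realized on shell by
$$Q=\sum_\pm(W_{0\pm}+iW_{1\pm}),\qquad G_\pm=\tfrac14(W_{0\pm}-iW_{1\pm}).$$
Set $C^\pm=i$ and add to $\Gamma$ the source term of $W_{0+}+W_{0-}$. This cancels the translation in (5.2) and gives a solution of (2.5). We call its operator $\mathcal B$. By (a), it makes no difference whether the auxiliary component of $\phi$ is kept or eliminated.

Expand around a point $o$ where $J_+=J_-$ and $\sigma^{ij}=O(z^2)$. Write $\gamma_i,\bar\gamma_i$ for the sources of $z^i,\bar z^i$. Since $\sigma^{ij}$ is holomorphic, the constant superfields with $\bar z=\bar\gamma=0$ form an invariant subspace. On it, $\mathcal B$ is generated by
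$$\Theta=\tfrac14\sigma^{ij}(z)\gamma_i\gamma_j .\tag{5.3}$$

To see that its inclusion is an equivalence, linearize $\mathcal B$, omitting at first the term $E_a$ in $\mathcal B\gamma_a$. For $\Phi=z^i$ or $\gamma_i$, the components at $\theta=0$ obey
$$\mathcal B\Phi=0,\qquad\mathcal BD_\pm\Phi=2\partial_\pm\Phi,\qquad\mathcal BD_+D_-\Phi=2(\partial_+D_-\Phi-\partial_-D_+\Phi).$$
This is a Koszul complex, whose cohomology is spanned by the undifferentiated $\Phi$. For $\Phi=\bar z^i$ or $\bar\gamma_i$ one finds
$$\mathcal B\Phi=2(D_++D_-)\Phi,\qquad\mathcal BD_\pm\Phi=\mp2D_+D_-\Phi ,$$
which consists of doublets. The omitted term only sends sources to fields, so the five lemma gives the claim for the full linear operator.

Thus $X$ is the model (5.3). It has no quadratic terms, and $\pi$ is proportional to the quadratic part of $\sigma^{ij}$. Theorem 1 yields:

**Theorem 2.** *Let $o$ be a point of a generalized Kähler manifold at which $J_+=J_-$ and $\sigma^{ij}=O(z^2)$. If finitely many auxiliary fields close the $N=(2,2)$ algebra around $o$, even as formal power series, then the quadratic part of $\sigma^{ij}$ is tame.*

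It remains to exhibit a target where this fails. Let $c(z^1,z^2,z^3)$ be a cubic form defining a smooth plane curve, for instance $(z^1)^3+(z^2)^3+(z^3)^3$. On $\mathbb C^n$, $n\ge3$, take the Jacobian Poisson tensor
$$\sigma_c=\frac{\partial c}{\partial z^1}\,\partial_2\wedge\partial_3+\frac{\partial c}{\partial z^2}\,\partial_3\wedge\partial_1+\frac{\partial c}{\partial z^3}\,\partial_1\wedge\partial_2 .\tag{5.4}$$
It is a sum of wedge products of linear vector fields, so it extends holomorphically to $\mathbb{CP}^n$.

We use Gualtieri's construction [21, Sections 3 and 4]. Given a holomorphic Poisson tensor on a Fano manifold and a small real $\varepsilon\ne0$, it provides a generalized Kähler structure with positive metric. Here $J_+$ is the original complex structure, and $\sigma^{ij}$ is $\varepsilon$ times the given tensor, up to a fixed nonzero factor. Moreover, $J_+-J_-$ is the product of the imaginary part of that tensor with a two-form. For (5.4), the origin therefore satisfies the hypotheses of Theorem 2.

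The subspace $\mathbb C^3\subset\mathbb C^n$ is stable. A zero of $\sigma_c$ in it would be a singular point of the cubic curve, and there is none. So $\sigma_c$ is not tame.

**Corollary.** *For every $n\ge3$ there are $N=(2,2)$ sigma models on $\mathbb{CP}^n$, with smooth positive metric, whose supersymmetry algebra cannot be closed off shell by any finite set of auxiliary fields. Their ST identity is nevertheless solved by an action bilinear in the sources and satisfying (2.3).*

The free limit at the origin consists of $n$ chiral multiplets, so no argument based on its representation theory can detect the obstruction. For $n=3$, all nearby points other than the origin are regular, and [8] gives an off-shell formulation around each of them. Multiplying the target by any Kähler manifold does not help, since $\mathbb C^3$ remains stable.

## 6 Conclusions

The integrability condition of [2] guarantees a bilinear solution of the ST identity, and in the sigma models it follows from on-shell closure. Closure off shell demands more. When the translations are exact as in (2.4), a finite set of auxiliary fields produces a finite dimensional Lie algebra with a two-cocycle. At a point where the minimal model starts at cubic order, this forces the leading bilinear source term to be tame.

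The models built on (5.4) violate this condition. Hence the regularity assumption in the off-shell formulation of $N=(2,2)$ sigma models cannot be dropped in general, whatever finite set of auxiliary fields is used. In these models even the three supercharges $Q,G_+,G_-$ cannot be closed together.

The result is classical, and we have not shown that tameness is sufficient. Formulations with infinitely many fields, additional gauge symmetries or off-shell central charges lie outside our definition of a repair and are not excluded.
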